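\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\FX}{\mathbf{X}}
\newcommand{\FY}{\mathbf{Y}}
\newcommand{\FP}{\mathbf{P}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ta}{\theta}
\newcommand{\ze}{\zeta}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\it #1}\ }

\begin{document}

\title[Steady solutions to the thermostated Boltzmann equation]{A short construction of steady solutions to the thermostated Boltzmann equation with deformation}
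\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Duan and Liu on the existence, uniqueness, expansion and non-negativity of steady solutions to the thermostated Boltzmann equation with a weak linear deformation, for cutoff Maxwell molecules and hard potentials. The proof consists of one Fredholm argument in weighted $L^1$ spaces and one iteration. Non-negativity is read off from the steady equation. As in the original proof, the admissible deformation strength depends on the number of derivatives that are estimated. The original statement omits this dependence, and we show that it is false without it: for Maxwell molecules the steady solution is not $C^\infty$ unless the deformation is trivial.
\end{abstract}

\maketitle

\section{Introduction}

Homoenergetic flows, which go back to Galkin \cite{G1} and Truesdell \cite{T}, describe a gas under a linear deformation. The deformation does work on the gas, so its temperature changes in time. A friction force that removes this work restores the possibility of a steady state, see \cite{GaSa}. One is led to the equation
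\begin{equation}\label{eq}
-\beta\na_v\cdot(vG)-\al\na_v\cdot(AvG)=Q(G,G),\qquad v\in\R^3,
\end{equation}
where $A=(a_{ij})$ is a real $3\times3$ matrix and $\al>0$ is small. The normalization of $G$, and the value of $\beta$ that the energy balance then imposes, are
\begin{equation}\label{con}
\int_{\R^3}[1,v,|v|^2]\,G\,dv=[1,0,3],\qquad \beta=-\frac{\al}{3}\int_{\R^3}v\cdot(Av)\,G\,dv.
\end{equation}
For $\om\in\S^2$ put $u=v_*-v$, $u_\parallel=(u\cdot\om)\om$ and $u_\perp=u-u_\parallel$, and let $\ta$ be the angle between $\om$ and $v-v_*$. The collision operator is
\[
Q(F_1,F_2)=\int_{\R^3}\int_{\S^2}B\,[F_1(v_*')F_2(v')-F_1(v_*)F_2(v)]\,d\om dv_*,\qquad v'=v+u_\parallel,\quad v_*'=v+u_\perp,
\]
and we assume that
\begin{equation}\label{ker}
B=|u|^\ga B_0(\cos\ta),\quad 0\le\ga\le1,\quad 0\le B_0(\cos\ta)\le C|\cos\ta|,\quad c_0:=\int_{\S^2}B_0\,d\om>0.
\end{equation}
Since $v'$ and $v_*'$ are even in $\om$, we may take $B_0$ even.

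Some notation is needed for the statements. Let
\[
\mu=(2\pi)^{-3/2}e^{-|v|^2/2},\quad w_l=(1+|v|^2)^l,\quad \nu=c_0\,|\cdot|^\ga*\mu,\quad \|f\|_*=\int_{\R^3}\nu w_2|f|\,dv.
\]
By a solution we mean a function $G$ with $\|G\|_*<\infty$ that satisfies \eqref{con} and solves \eqref{eq} in distributions. It is classical \cite{Grad} that $Lg=-\mu^{-1/2}\{Q(\mu,\mu^{1/2}g)+Q(\mu^{1/2}g,\mu)\}$ is self-adjoint and non-negative in $L^2$, and invertible on the orthogonal complement of $\{1,v,|v|^2\}\mu^{1/2}$. This defines
\begin{equation}\label{G1}
G_1=-\sum_{i,j=1}^3a_{ij}L^{-1}\Big\{\big(v_iv_j-\tfrac13\de_{ij}|v|^2\big)\mu^{1/2}\Big\}.
\end{equation}

Our purpose is to give a short proof of the following theorem of Duan and Liu \cite[Theorem 1.1]{DL}.

\begin{theorem}\label{main}
Assume \eqref{ker}. There is $\eta>0$, depending only on $A$ and $B$, with the following property. For any integers $l\ge5$ and $m\ge1$ there are $\al_0=\al_0(l,m)>0$ and $C_{m,l}$ such that, for $0<\al<\al_0$, the problem \eqref{eq}, \eqref{con} has a non-negative solution $G_{st}\in C^m(\R^3)$ of the form
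\begin{equation}\label{exp}
G_{st}=\mu+\al\mu^{1/2}G_1+\al^2\widetilde G_R,
\end{equation}
where
\begin{equation}\label{rem}
\int_{\R^3}[1,v,|v|^2]\,\widetilde G_R\,dv=0,\qquad \sum_{|\ze|\le m}\|w_l\pa^\ze\widetilde G_R\|_{L^\infty}\le C_{m,l}.
\end{equation}
It is the only solution, of any sign, with $\|G-\mu\|_*\le\eta$. In particular it does not depend on $l$ or $m$.
\end{theorem}

We have $\|f\|_*\le C\|w_5f\|_{L^\infty}$, and we shall see that $w_5\mu^{1/2}G_1$ is bounded. Hence, for small $\al$, the uniqueness class contains all the solutions considered in \cite{DL}.

Theorem \ref{main} is weaker than the printed statement of \cite{DL} in one respect. There $\al_0$ is said to depend on $l$ alone, so that $G_{st}\in C^\infty(\R^3)$. Our second result shows that this assertion is false and that the statement has to be corrected.

\begin{theorem}\label{sharp}
Assume \eqref{ker} with $\ga=0$, and suppose that $A+A^T$ is not a scalar matrix. For every sufficiently small $\al>0$ the number $b=\beta+\frac\al3\tr A$ is positive, and $G_{st}$ is not of class $C^{2n}$ in any neighborhood of $v=0$ if $(2n+3)b\ge c_0$.
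\end{theorem}

The proof in \cite{DL} also needs $\al$ to be small in terms of $m$. Indeed, the commutator terms $\mathcal I_3$ and $\mathcal I_8$ in its Lemma 2.1 are absorbed by the smallness of $\al$, and they carry a factor equal to the order of differentiation. For $0<\ga\le1$ we do not decide whether $G_{st}$ is $C^\infty$ at a fixed $\al$.

Let us recall the related literature. For $\ga=0$, solutions of \eqref{eq} are self-similar profiles of homoenergetic flows. They were constructed as measures by James, Nota and Vel\'azquez \cite{JNV}, and their uniqueness and stability were proved by Bobylev, Nota and Vel\'azquez \cite{BNV}. Duan and Liu developed a perturbative theory with derivative bounds, first for simple shear \cite{DL-usf} and then in the present generality \cite{DL}. Without angular cutoff the profiles are smooth, by a theorem of Kepka \cite{K1}. In the BGK model, on the other hand, a singularity at zero velocity under shear was found by Santos and Brey \cite{SB}, and Theorem \ref{sharp} is a counterpart of that observation. More recent work is surveyed in \cite{LPZ}.

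The only earlier proof of Theorem \ref{main} known to us is that of \cite{DL}. It turns the remainder equation into a system by Caflisch's decomposition, couples $L^\infty$ and $L^2$ estimates, and uses a penalization and a continuation in an auxiliary parameter. It relies on separate large-velocity estimates for $\ga=0$ and $\ga>0$. Non-negativity is then deduced from a second theorem, on the long time behavior of a spatially inhomogeneous problem. None of this is used here, and we do not study the evolution problem. Our argument rests on three points.

The first is the choice of space. Since $l$ and $m$ are arbitrary, we can work in weighted $W^{n,1}$ spaces and recover \eqref{rem} by Sobolev embedding. In $L^1$ an integral operator is controlled by its action on point masses. This shows quickly, for all $\ga\in[0,1]$ at once, that the nonlocal part of the linearized operator is compact on bounded velocities and strictly smaller than $\nu$ on large ones. The latter bound is a form of Povzner's inequality \cite{Po}. Splittings of this kind are due to Mouhot \cite{Mo} and Gualdani, Mischler and Mouhot \cite{GMM}. Weighted $L^1$ theory has been used in the presence of a small drift by Mischler and Mouhot \cite{MM} for inelastic collisions, and by Kepka \cite{K2} for homoenergetic flows. We borrow these ideas, but we need no spectral gap or semigroup estimate for the linearized operator.

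The second point is the inversion of the linear operator. Without the drift it has index zero, so it suffices to examine its cokernel. This consists of polynomially bounded functions, to which the linearized $H$-theorem applies directly. Thus no Gaussian decay has to be proved. The drift is unbounded, but the transport resolvent converges strongly as $\al\to0$, and strong convergence becomes norm convergence after composition with a compact operator.

The third point is the sign. Since $G_{st}$ is uniformly close to $\mu$, its negative part lives at large velocities. There the loss term dominates the gain term, which forces the negative part to vanish.

Section \ref{sec2} contains the proof of Theorem \ref{main}. Section \ref{sec3}, which is not needed for it, proves Theorem \ref{sharp}. Three elementary lemmas on the collision operator are proved in the appendix, Section \ref{app}.

\medskip
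\noindent{\it Notations.} Integrals without a domain are over $\R^3$ or $\S^2$. We write $\lag v\rag=(1+|v|^2)^{1/2}$ and $x_\pm=\max\{\pm x,0\}$, and $|M|$ is the operator norm of a matrix $M$. Constants $C$ may depend on $A$, $B$ and the indices of the spaces, but not on $\al$ or $M$.

\section{Steady problem}\label{sec2}

We write $Q(F_1,F_2)=Q^+(F_1,F_2)-\nu_{F_1}F_2$, where $\nu_F=c_0|\cdot|^\ga*F$. The function $\nu=\nu_\mu$ is smooth and comparable to $\lag v\rag^\ga$, and its derivatives of positive order are bounded. Let $\nu_0=\inf\nu>0$. We set
\[
\CK_hf=Q^+(h,f)+Q^+(f,h)-\nu_fh,\qquad \CL f=-Q(\mu,f)-Q(f,\mu)=\nu f-\CK_\mu f,
\]
and $D_Mf=\na_v\cdot(Mvf)$ for a matrix $M$.

For integers $n\ge0$ and $k\ge2$, let $\FX=\FX_{n,k}$ and $\FY=\FY_{n,k}$ be the weighted Sobolev spaces with norms
\[
\|f\|_{\FX}=\sum_{|\ze|\le n}\de^{|\ze|}\int\nu w_k|\pa^\ze f|\,dv,\qquad
\|f\|_{\FY}=\sum_{|\ze|\le n}\de^{|\ze|}\int w_k|\pa^\ze f|\,dv.
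\]
The number $\de\in(0,1]$ only selects an equivalent norm. It will be fixed in terms of $n$ and $k$ in Lemma \ref{lin}. Note that $C_c^\infty$ is dense in both spaces, and that the norm of $\FX_{0,2}$ is $\|\cdot\|_*$.

\subsection{Reformulation}

Replacing $A$ by $A-\frac13(\tr A)I$ and $\beta$ by $b=\beta+\frac\al3\tr A$ changes neither the problem \eqref{eq}, \eqref{con} nor $G_1$. From now on we therefore assume that $\tr A=0$. For $G=\mu+f$, equation \eqref{eq} becomes $-D_{M(f)}G=Q(G,G)$, where
\[
M(f)=\al A+b(f)I,\qquad b(f)=-\frac\al3\int v\cdot(Av)f\,dv.
\]
The functional $b$ is linear and $|b(f)|\le C\al\|f\|_*$. Hence $|M(f)|\le C\al$ whenever $\|f\|_*\le1$.

Let $\phi_1,\dots,\phi_5$ be an orthonormal basis of $\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$ in $L^2(\mu\,dv)$, and put
\[
\FP f=\mu\sum_{i=1}^5\phi_i\int f\phi_i\,dv,\qquad \La_M=\CL+\FP-D_M.
\]
Then $\FP f$ has the same mass, momentum and energy as $f$. The extra term $\FP$ builds the constraints into the equation.

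\begin{lemma}\label{ref}
Let $\al$ be small and $\|f\|_*\le1$. Then $G=\mu+f$ solves \eqref{eq}, \eqref{con} if and only if
\begin{equation}\label{fp}
\La_{M(f)}f=D_{M(f)}\mu+Q(f,f).
\end{equation}
\end{lemma}

\begin{proof}
Write $M=M(f)$ and $b=b(f)$. Equation \eqref{fp} says that $\FP f-D_MG=Q(G,G)$, so it suffices to show that it implies $\FP f=0$. Since $\|G\|_*<\infty$, we may test it with $1$, $v$ and $|v|^2$. With $e=\int|v|^2f\,dv$ this gives
\[
\int f\,dv=0,\qquad (I+M)\int vf\,dv=0,\qquad e+2\int v\cdot(Mv)\,G\,dv=0.
\]
The last integral equals $-3b+b(3+e)=be$. Since $M$ and $b$ are small, all five moments of $f$ vanish.
\end{proof}

\subsection{A uniform $L^1$ estimate for the transport part}

\begin{lemma}\label{tra}
Fix $n\ge0$ and $k\ge2$, and let $\de+|M|$ be small in terms of $n$ and $k$. For $g\in\FY$ the equation $(\nu-D_M)f=g$ has a unique distributional solution $f=R_Mg$ in $L^1$. It satisfies
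\begin{equation}\label{R}
\|R_Mg\|_{\FX}\le\{1+C(\de+|M|)\}\|g\|_{\FY},
\end{equation}
with $C$ independent of $\de$. Moreover, $R_Mg\to R_0g=g/\nu$ in $\FX$ as $M\to0$.
\end{lemma}

\begin{proof}
The method of characteristics gives
\begin{equation}\label{char}
R_Mg=\int_0^\infty T_sg\,ds,\qquad T_sg(v)=\exp\Big(s\tr M-\int_0^s\nu(e^{\tau M}v)\,d\tau\Big)\,g(e^{sM}v).
\end{equation}
Here $\|T_sg\|_{L^1}\le e^{-\nu_0s}\|g\|_{L^1}$, and $\pa_sT_s=(D_M-\nu)T_s=T_s(D_M-\nu)$ on distributions. So $R_Mg$ is a solution. If $f\in L^1$ solves the homogeneous equation, then $f=T_sf\to0$ as $s\to\infty$, which proves uniqueness.

By density it suffices to prove \eqref{R} for $g\in C_c^\infty$. Then $T_sg$ is supported in $\{|v|\le C_ge^{s|M|}\}$, and its derivatives of order at most $n+1$ are bounded by $C_g(1+s)^{n+1}e^{-\nu_0s+C|M|s}$. Hence $f=R_Mg\in\FX_{n+1,k+1}$ for small $|M|$, which justifies the following computation. For $|\ze|\le n$,
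\[
(\nu-D_M)\pa^\ze f=\pa^\ze g+\sum_{i,j}\ze_jM_{ij}\,\pa^{\ze-e_j+e_i}f-\sum_{\ze'<\ze}\binom{\ze}{\ze'}\pa^{\ze-\ze'}\nu\,\pa^{\ze'}f.
\]
Multiply by $\de^{|\ze|}w_k\operatorname{sgn}(\pa^\ze f)$, integrate, and sum over $\ze$. For the drift on the left we use
\[
-\int w_k\operatorname{sgn}(h)\,D_Mh\,dv=\int|h|\,Mv\cdot\na w_k\,dv,\qquad |Mv\cdot\na w_k|\le2k|M|w_k.
\]
The result is $\|f\|_\FX\le\|g\|_\FY+C(\de+|M|)\|f\|_\FX$, which gives \eqref{R}.

Finally, for $g\in C_c^\infty$ we have $R_Mg-g/\nu=R_MD_M(g/\nu)=O(|M|)$ in $\FX$. The convergence for all $g\in\FY$ follows from \eqref{R} by density.
\end{proof}

\subsection{Existence for the linear problem}

\begin{lemma}\label{lin}
Fix $n\ge0$ and $k\ge2$, and let $|M|$ be small in terms of $n$ and $k$. For $g\in\FY$ the equation $\La_Mf=g$ has a unique distributional solution $f=\La_M^{-1}g$ in $\FX$, and $\|f\|_\FX\le C\|g\|_\FY$.
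\end{lemma}

Since $\FX_{n,k}\subset\FX_{0,2}$, the solution does not depend on $n$ or $k$.

\begin{proof}
We split the operator, treat $M=0$, and then perturb.

\step{Step 1. Splitting.}
Take $\ka<1$ and $\rho$ from Lemma \ref{K}(i). Let $0\le\chi\le1$ be smooth, with $\chi=0$ for $|v|\le\rho$ and $\chi=1$ for $|v|\ge\rho+1$. Then
\[
\La_M=\nu-D_M-K_1-K_0,\qquad K_1f=\CK_\mu(\chi f),\quad K_0f=\CK_\mu((1-\chi)f)-\FP f.
\]
By Lemma \ref{Q} we have $\pa^\ze\CK_\mu f=\sum_{\ze'\le\ze}\binom{\ze}{\ze'}\CK_{\pa^{\ze-\ze'}\mu}\,\pa^{\ze'}f$. Since $\FP$ has finite rank, Lemma \ref{K}(ii) shows that $K_0:\FX\to\FY$ is compact. The same formula shows that $\pa^\ze K_1f$ equals $\CK_\mu(\chi\pa^\ze f)$ plus terms with fewer derivatives of $f$. So Lemmas \ref{K}(i) and \ref{Q} give
\[
\|K_1f\|_\FY\le(\ka+C\de)\|f\|_\FX,
\]
with $C$ independent of $\de$. In view of \eqref{R}, we can now fix $\de$ so that $\|R_MK_1\|_{\FX\to\FX}\le(1+\ka)/2$ for all small $M$. The operators
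\[
S_M=\sum_{j\ge0}(R_MK_1)^jR_M:\FY\to\FX
\]
are then uniformly bounded. They converge strongly to $S_0=(\nu-K_1)^{-1}$ as $M\to0$, because each term of the series converges strongly. By Lemma \ref{tra}, for $f\in\FX$ the equation $\La_Mf=g$ is equivalent to $f=R_M(K_1f+K_0f+g)$, that is, to
\begin{equation}\label{fred}
(I-S_MK_0)f=S_Mg.
\end{equation}

\step{Step 2. The case $M=0$.}
The operator $\La_0=(\nu-K_1)-K_0:\FX\to\FY$ is an isomorphism plus a compact operator. By the Fredholm alternative, it is invertible as soon as it is injective or has dense range.

First let $(n,k)=(0,2)$. A functional on $\FY$ is a measurable function $\phi$ with $|\phi|\le Cw_2$. Suppose that it annihilates the range of $\La_0$. Since $\mu\phi\in\FX$, the usual symmetrization gives
\[
0=\int\phi\,\La_0(\mu\phi)\,dv=\frac14\iiint B\mu(v)\mu(v_*)\big[\phi(v')+\phi(v_*')-\phi(v)-\phi(v_*)\big]^2d\om dv_*dv+\sum_{i=1}^5\Big(\int\mu\phi\phi_i\,dv\Big)^2.
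\]
Both terms vanish. By Lemma \ref{inv}, the first forces $\phi\in\operatorname{span}\{\phi_i\}$, and then the second forces $\phi=0$. So $\La_0$ has dense range and is invertible. For general $(n,k)$ it is injective because $\FX_{n,k}\subset\FX_{0,2}$, and so it is again invertible.

\step{Step 3. Small $M$.}
By Step 2, $I-S_0K_0=S_0\La_0$ is invertible on $\FX$. Since $K_0$ is compact and the uniformly bounded operators $S_M$ converge strongly, $S_MK_0\to S_0K_0$ in operator norm. Hence $I-S_MK_0$ has a uniformly bounded inverse for small $M$, and the lemma follows from \eqref{fred}.
\end{proof}

\subsection{The remainder}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f_1=\mu^{1/2}G_1$. As $G_1\in L^2$, we have $f_1\in\FX_{0,2}$. By \eqref{G1}, $\FP f_1=0$ and
\begin{equation}\label{f1}
\La_0f_1=\CL f_1=-v\cdot(Av)\mu=D_A\mu.
\end{equation}
The right side is a Schwartz function, so Lemma \ref{lin} shows that $f_1$ lies in every $\FX_{n,k}$. By the elementary inequality
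\begin{equation}\label{sob}
\|h\|_{L^\infty}\le\|\pa_1\pa_2\pa_3h\|_{L^1},\qquad h\in W^{3,1}(\R^3),
\end{equation}
$f_1$ is itself a Schwartz function.

For small $\al$ and $\|f\|_*\le1$, Lemmas \ref{lin} and \ref{Q} allow us to define
\[
\Phi(f)=\La_{M(f)}^{-1}\{D_{M(f)}\mu+Q(f,f)\}\in\FX_{0,2}.
\]
By Lemma \ref{ref}, $\mu+f$ is a solution exactly when $\Phi(f)=f$. As is customary, and as in \cite{DL}, we bound the iterates in a strong norm and contract in a weak one.

\step{Step 1. An invariant set.}
Take $(n,k)=(m+4,l)$ and let $\CB=\{f\in\FX:\|f-\al f_1\|_\FX\le\al\}$. For $f\in\CB$ we have $\|f\|_*\le\|f\|_\FX\le C\al$ and $|b(f)|\le C\al^2$. By \eqref{f1},
\[
\La_{M(f)}\{\Phi(f)-\al f_1\}=b(f)D_I\mu+\al D_{M(f)}f_1+Q(f,f).
\]
Each term on the right is $O(\al^2)$ in $\FY$. Hence Lemma \ref{lin} gives
\begin{equation}\label{a2}
\|\Phi(f)-\al f_1\|_\FX\le C\al^2,\qquad f\in\CB,
\end{equation}
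and $\Phi(\CB)\subset\CB$ if $\al_0(l,m)$ is small.

\step{Step 2. Existence and uniqueness.}
Let $f\in\CB$ and $\|g\|_*\le1$. Subtracting the equations for $\Phi(f)$ and $\Phi(g)$ gives
\[
\La_{M(g)}\{\Phi(f)-\Phi(g)\}=b(f-g)\,D_I\{\mu+\Phi(f)\}+Q(f-g,f)+Q(g,f-g).
\]
Since $\Phi(f)\in\CB$, the norm of $D_I\Phi(f)$ in $\FY_{0,2}$ is at most $1$ for small $\al_0$. Lemmas \ref{lin} and \ref{Q} with $(n,k)=(0,2)$ then give
\[
\|\Phi(f)-\Phi(g)\|_*\le C_*(\al+\|f\|_*+\|g\|_*)\|f-g\|_*,
\]
where $C_*\ge1$ depends only on $A$ and $B$. Put $\eta=1/(6C_*)$, and decrease $\al_0$ so that $\al_0\le\eta$ and $\|f\|_*\le\eta$ on $\CB$. Then
\begin{equation}\label{con2}
\|\Phi(f)-\Phi(g)\|_*\le\tfrac12\|f-g\|_*\qquad\text{for }f\in\CB,\ \|g\|_*\le\eta.
\end{equation}
Let $f^0=\al f_1$ and $f^{j+1}=\Phi(f^j)$. This sequence stays in $\CB$. By \eqref{con2} it converges in $\FX_{0,2}$ to some $f$ with $\|f\|_*\le\eta$. Applying \eqref{con2} to the pair $(f^j,f)$ shows that $\Phi(f)=f$, so $G_{st}=\mu+f$ is a solution. If $g$ is any fixed point with $\|g\|_*\le\eta$, then \eqref{con2} applied to $(f^j,g)$ shows that $f^j\to g$. Hence $g=f$.

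\step{Step 3. The pointwise bound.}
By \eqref{a2} and \eqref{sob},
\[
\sum_{|\ze|\le m+1}\|w_l\pa^\ze(f^j-\al f_1)\|_{L^\infty}\le C\al^2\qquad\text{for all }j.
\]
By the Arzel\`a--Ascoli theorem, $\widetilde G_R=\al^{-2}(f-\al f_1)$ is of class $C^m$ and obeys the bound in \eqref{rem}. Its moments vanish because $\FP f=\FP f_1=0$.

\step{Step 4. Non-negativity.}
Write $G=G_{st}$, $M=M(f)$ and $N=G_-$. Take $\ka$ and $\rho$ from Lemma \ref{K}(i) with $k=2$. Since $\|f\|_{L^\infty}\le C\al$, we have $N=0$ on $\{|v|\le\rho\}$ for small $\al$. Multiply the equation
\[
(\nu+\nu_f)G-D_MG=Q^+(G,G)
\]
by $-\mathbf 1_{\{G<0\}}$. Since $G=G_+-N$ and $G_+\le\mu+|f|$, we find that almost everywhere
\[
(\nu+\nu_f)N-D_MN\le Q^+(\mu+|f|,N)+Q^+(N,\mu+|f|).
\]
Integrate against $w_2$. The drift term may be integrated by parts because $|N|+|\na N|\le Cw_5^{-1}$. Lemmas \ref{K}(i) and \ref{Q} yield
\[
\|N\|_*\le\{\ka+C\|f\|_*+C|M|\}\|N\|_*\le(\ka+C\al)\|N\|_*.
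\]
Thus $N=0$ for small $\al$, and Theorem \ref{main} is proved.
\end{proof}

\section{Loss of smoothness}\label{sec3}

We show that for Maxwell molecules the Fourier transform of $G_{st}$ is non-negative, and then that it cannot decay rapidly. The comparison with $|\xi|^4$ in the first step is a standard device for Maxwell molecules, cf.~\cite{BNV}.

\begin{proof}[Proof of Theorem \ref{sharp}]
We keep the normalization $\tr A=0$ and write $G=G_{st}$ and $M=\al A+bI$. By hypothesis $LG_1=-v\cdot(Av)\mu^{1/2}\ne0$. Since $L$ is non-negative, \eqref{exp} gives
\[
b=\frac{\al^2}3\int G_1LG_1\,dv+O(\al^3)>0
\]
for small $\al$. By uniqueness $G$ is even. So $\widehat G(\xi)=\int e^{-i\xi\cdot v}G\,dv$ is real and continuous, and $|\widehat G|\le\widehat G(0)=1$. As $\ga=0$, we have $\nu_G=\nu=c_0$ and $G=R_MQ^+(G,G)$. By \eqref{char},
\begin{equation}\label{ft}
\widehat G(\xi)=\int_0^\infty e^{-c_0s}q(e^{-sM^T}\xi)\,ds,
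\end{equation}
where $q$ is the Fourier transform of $Q^+(G,G)$. Bobylev's identity \cite{Bo} reads
\[
q(\xi)=\int_{\S^2}B_0\Big(\frac{\xi\cdot\om}{|\xi|}\Big)\,\widehat G\big((\xi\cdot\om)\om\big)\,\widehat G\big(\xi-(\xi\cdot\om)\om\big)\,d\om.
\]
It follows from \eqref{weak} by applying to $\om$ the reflection that exchanges the directions of $\xi$ and $u$.

\step{Step 1. The sign of $\widehat G$.}
Since $\widehat G>0$ near the origin, $H=\sup_{\xi\ne0}|\xi|^{-4}(\widehat G(\xi))_-$ is finite. For $x,y\in[-1,1]$ we have $(xy)_-\le x_-+y_-$. Hence $q_-(\xi)\le c_0\ka_2H|\xi|^4$, where $\ka_2<1$ is defined in \eqref{kap}. Now \eqref{ft} gives
\[
H\le\frac{c_0\ka_2}{c_0-4|M|}\,H.
\]
So $H=0$ for small $\al$. It follows that $\widehat G\ge0$ and $q\ge0$.

\step{Step 2. A divergent moment.}
Choose $r>0$ such that $q\ge c_0/2$ on $\{|y|\le r\}$. By equivalence of norms, there is $c>0$ with $\int_{|y|\le r}|Ey|^{2n}dy\ge c|E|^{2n}$ for all matrices $E$. Also $\det e^{sM^T}=e^{3bs}$, and so $|e^{sM^T}|\ge e^{bs}$. Substituting $\xi=e^{sM^T}y$ in \eqref{ft}, we obtain
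\begin{equation}\label{div}
\int|\xi|^{2n}\widehat G\,d\xi=\int_0^\infty e^{(3b-c_0)s}\int|e^{sM^T}y|^{2n}q(y)\,dy\,ds\ge\frac{cc_0}2\int_0^\infty e^{((2n+3)b-c_0)s}\,ds=\infty.
\end{equation}
Suppose that $G$ were $C^{2n}$ near $0$. Then it would be the sum of a function in $C_c^{2n}$ and an integrable function vanishing near $0$. Therefore
\[
\big((-\Delta)^ne^{t\Delta}G\big)(0)=(2\pi)^{-3}\int|\xi|^{2n}e^{-t|\xi|^2}\widehat G\,d\xi
\]
would stay bounded as $t\downarrow0$. By monotone convergence this contradicts \eqref{div}.
\end{proof}

\section{Appendix}\label{app}

Here we prove the properties of the collision operator used above. The standard changes of variables $(v,v_*)\leftrightarrow(v',v_*')$ and $v\leftrightarrow v_*$ give
\begin{equation}\label{weak}
\begin{split}
\int\phi\,Q^+(h,f)\,dv&=\iiint B\,h(v_*)f(v)\,\phi(v')\,d\om dv_*dv,\\
\int\phi\,Q^+(f,h)\,dv&=\iiint B\,h(v_*)f(v)\,\phi(v_*')\,d\om dv_*dv.
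\end{split}
\end{equation}

\begin{lemma}\label{Q}
For $n\ge0$ and $k\ge2$ we have $\|Q^+(f,g)\|_\FY+\|\nu_fg\|_\FY\le C\|f\|_\FX\|g\|_\FX$. Both bilinear maps obey the Leibniz rule.
\end{lemma}

\begin{proof}
For $n=0$, use \eqref{weak} together with $w_k(v')\le w_k(v)w_k(v_*)$ and $|u|^\ga\le C\nu(v)\nu(v_*)$. Both maps commute with translations. This gives the Leibniz rule and the estimate for general $n$, first on $C_c^\infty$ and then by density.
\end{proof}

\begin{lemma}\label{K}
Let $k\ge2$.
\begin{itemize}
\item[(i)] There are $\ka<1$ and $\rho>0$ such that, if $f\in\FX_{0,k}$ vanishes on $\{|v|\le\rho\}$, then
\[
\int w_k\big\{Q^+(\mu,|f|)+Q^+(|f|,\mu)+\nu_{|f|}\mu\big\}\,dv\le\ka\int\nu w_k|f|\,dv.
\]
\item[(ii)] For any Schwartz function $h$ and any $r>0$, the operator $\CK_h:L^1(\{|v|\le r\})\to\FY_{0,k}$ is compact.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{weak}, the left side equals $\int J|f|\,dv$, where
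\[
J(v)=\iint B\mu(v_*)\{w_k(v')+w_k(v_*')+w_k(v_*)\}\,d\om dv_*.
\]
From $v'=v_*-u_\perp$ and $v_*'=v_*-u_\parallel$ we get $\lag v'\rag\le\lag v_*\rag+|u||\sin\ta|$ and $\lag v_*'\rag\le\lag v_*\rag+|u||\cos\ta|$. So the expression in braces is at most
\[
(\sin^{2k}\ta+\cos^{2k}\ta)|u|^{2k}+C\lag v_*\rag^{2k}\lag u\rag^{2k-1}.
\]
Hence $J(v)\le(c_0\ka_k+o(1))|v|^{2k+\ga}$ as $|v|\to\infty$, where
\begin{equation}\label{kap}
\ka_k=\frac1{c_0}\int_{\S^2}B_0(\cos\ta)(\sin^{2k}\ta+\cos^{2k}\ta)\,d\om<1.
\end{equation}
Since $\nu w_k=(c_0+o(1))|v|^{2k+\ga}$, any $\ka\in(\ka_k,1)$ works for $\rho$ large.

(ii) For fixed $v$, push the finite signed measure $B\,h(v+u)\,d\om du$ forward by the three maps $(u,\om)\mapsto u_\parallel$, $u_\perp$, $u$. Let $p_v$ be the sum of the first two images minus the third. By \eqref{weak},
\begin{equation}\label{mix}
\CK_hf=\int f(v)\,p_v(\cdot-v)\,dv.
\end{equation}
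The three maps are submersions wherever $u_\parallel\ne0$ and $u_\perp\ne0$. Indeed, varying $u$ moves $u_\parallel$ along $\om$ and moves $u_\perp$ through all of $\om^\perp$. Varying $\om$ in a direction $\tau\perp\om$ moves them by $\pm\{(u\cdot\tau)\om+(u\cdot\om)\tau\}$, which supplies the missing directions. The exceptional set is null, so preimages of null sets are null and $p_v$ is an integrable function.

Since $|u_\parallel|,|u_\perp|\le|u|$, we have $p_v\in\FY_{0,k}$ and
\[
\|p_v-p_{\tilde v}\|_{\FY_{0,k}}\le3c_0\int|u|^\ga w_k(u)\,|h(v+u)-h(\tilde v+u)|\,du.
\]
Translations are strongly continuous on $\FY_{0,k}$. Hence $v\mapsto p_v(\cdot-v)$ is continuous, and it maps $\{|v|\le r\}$ onto a compact subset of $\FY_{0,k}$. By \eqref{mix}, $\CK_h$ maps the unit ball of $L^1(\{|v|\le r\})$ into the closed absolutely convex hull of this subset, which is again compact.
\end{proof}

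The last lemma is the classical description of collision invariants. We include a proof because $B_0$ may vanish on a large set.

\begin{lemma}\label{inv}
Let $\phi$ be measurable and locally bounded, and suppose that $\phi(v')+\phi(v_*')=\phi(v)+\phi(v_*)$ almost everywhere on $\{B>0\}$. Then $\phi\in\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$.
\end{lemma}

\begin{proof}
The hypothesis is preserved by mollification and the span is finite dimensional, so we may assume that $\phi$ is smooth. Choose $\ta_0\in(0,\pi/2)$ with $\cos\ta_0$ in the essential support of $B_0$. By continuity,
\[
\phi(v+t\cos\ta_0\,e+t\sin\ta_0\,e')-\phi(v+t\cos\ta_0\,e)-\phi(v+t\sin\ta_0\,e')+\phi(v)=0
\]
for all $v$, all $t>0$ and all orthonormal pairs $e,e'$. Dividing by $t^2$ and letting $t\to0$ gives $e\cdot\na^2\phi(v)e'=0$. Thus $\na^2\phi=c(v)I$. For $i\ne j$ we have $\pa_jc=\pa_i(\pa_i\pa_j\phi)=0$, so $c$ is constant.
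\end{proof}

\end{document}
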